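\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{summary}[theorem]{Summary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{reminder}[theorem]{Reminder}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{discussion}[theorem]{Discussion}
\newtheorem{example}[theorem]{Example}
\newtheorem{caution}[theorem]{Caution}

\newcommand{\be}{\begin{enumerate}[\upshape (i)]}
\newcommand{\ee}{\end{enumerate}}
\newcommand{\ca}{\mathscr{A}}
\newcommand{\cb}{\mathscr{B}}
\newcommand{\cc}{\mathscr{C}}
\newcommand{\cd}{\mathscr{D}}
\newcommand{\ch}{\mathscr{H}}
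\newcommand{\co}{\mathscr{O}}
\newcommand{\cp}{\mathscr{P}}
\newcommand{\cs}{\mathscr{S}}
\newcommand{\ct}{\mathscr{T}}
\newcommand{\cu}{\mathscr{U}}
\newcommand{\cw}{\mathscr{W}}
\newcommand{\cx}{\mathscr{X}}
\newcommand{\cy}{\mathscr{Y}}
\newcommand{\tsb}{\ct^{\mathrm{sb}}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\T}{\Sigma}
\newcommand{\la}{\longrightarrow}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Mod}[1]{#1\text{--\rm Mod}}
\newcommand{\Proj}[1]{#1\text{--\rm Proj}}
\newcommand{\Inj}[1]{#1\text{--\rm Inj}}
\newcommand{\Dqcs}[1]{\D_{\mathbf{qc},#1}}
\newcommand{\ogen}[1]{\overline{\langle G\rangle}^{[#1]}}
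\newcommand{\tstr}{{\it t}--structure}
\newcommand{\tst}[1]{\big({#1}^{\leq0},{#1}^{\geq0}\big)}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Bounded $t$--structures on strongly bounded objects]{Bounded $t$--structures on strongly bounded objects, and the fixed points of the involution exchanging $\tsb$ with $\ct^b$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Neeman's excellent metrics pair off two subcategories of a weakly approximable triangulated category $\ct$: the bounded objects $\ct^b$ and the strongly bounded objects $\tsb$. The first always has a bounded \tstr. To ask when the second does is the large version of a conjecture of Antieau, Gepner and Heller. Chen, Chen and Zhang recently answered this under a finitistic dimension hypothesis.

In this article we answer it with no hypothesis. The only category between $\tsb$ and $\ct^-$ that can have a bounded \tstr\ is $\ct^b$, and the \tstr\ is then unique up to equivalence. The proof needs no compact generator, only the approximations that make the metric excellent.

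At the end we work out the examples. For every ring $R$, the category $\K^b(\Proj R)$ has a bounded \tstr\ if and only if $R$ has finite global dimension. There are parallel statements for all noetherian schemes and all Grothendieck categories.
\end{abstract}

\subjclass[2020]{Primary 18G80; Secondary 14F08, 16E10}
\keywords{Derived categories, {\it t}--structures, metrics, global dimension}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}
\label{S0}

Antieau, Gepner and Heller predicted that singularities obstruct \tstr{s}. For a finite-dimensional noetherian scheme $X$, their \cite[Conjecture~1.5]{AGH} reads
\[
\D^{\mathrm{perf}}(X)\text{ has a bounded \tstr}
\quad\Longleftrightarrow\quad
X\text{ is regular.}
\]
The content is in the direction $\Longrightarrow$, where we are handed an arbitrary \tstr\ with no visible relation to the standard one. This article is about the same question for complexes of unrestricted rank. We begin with the two developments that lead to it.

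\begin{summary}
\label{S0.1}
The conjecture was proved by Smith \cite{Smith} for affine schemes, and by Neeman \cite{NeemanActa} in general. Biswas, Chen, Manali Rahul, Parker and Zheng \cite{BCMPZ} then found a version for abstract triangulated categories. It says that a bounded \tstr\ forces a category to equal its completion, and that all bounded \tstr{s} on it are equivalent. The price is a hypothesis: the opposite category must have finite finitistic dimension.
\end{summary}

\begin{summary}
\label{S0.2}
In \cite{NeemanExc} Neeman singled out the \emph{excellent} metrics on triangulated categories. For these, the completion procedure taking $\cs$ to $\mathfrak{S}(\cs)\op$ is an involution, up to direct summands. The reason is that an object in the Cauchy completion can be approached from two sides: by objects of $\cs$ mapping to it, and by objects of $\mathfrak{S}(\cs)$ to which it maps.

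The main new example in \cite{NeemanExc} starts with any weakly approximable triangulated category $\ct$, with compact generator $G$. The involution exchanges $\big(\ct^b\big)\op$ with the category
\[
\tsb\quad=\quad\bigcup_{m\in\nn}\ogen{-m,m}
\]
of \emph{strongly bounded} objects; the notation is recalled in Reminder~\ref{R1.9}. For $\ct=\D(\Mod R)$ this is $\K^b(\Proj R)$. Thus the pair $\big(\tsb,\ct^b\big)$ is the large counterpart of the pair $\big(\D^{\mathrm{perf}}(X),\D^b_{\mathrm{coh}}(X)\big)$. It has since been used to study enhancements, see \cite{CNS}.
\end{summary}

The category $\ct^b$ comes with a bounded \tstr. For its partner we have:

\begin{problem}
\label{P0.3}
Let $\ct$ be a weakly approximable triangulated category. Can $\tsb$ have a bounded \tstr\ without being equal to $\ct^b$? Can it have two that are not equivalent?
\end{problem}

\begin{summary}
\label{S0.4}
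The question is not considered in \cite{NeemanExc}. It was taken up by Chen, Chen and Zhang \cite{CCZ}, who also study the categories intermediate between $\tsb$ and $\ct^b$. In the spirit of Summary~\ref{S0.1}, they work under a hypothesis, which they call finiteness of the \emph{strong finitistic dimension}. In \cite[Corollary~1.5]{CCZ} they deduce the expected answer in two cases.
\be
\item
If $\Lambda$ is a Gorenstein Artin algebra, then $\K^b(\Proj\Lambda)$ has a bounded \tstr\ if and only if $\Lambda$ has finite global dimension.
\item
If $X$ is a finite-dimensional noetherian scheme, with a proper Gorenstein morphism to the spectrum of a Gorenstein Artin ring, then $\D_{\mathbf{qc}}(X)^{\mathrm{sb}}$ has a bounded \tstr\ if and only if $X$ is regular.
\ee
As far as we know, Problem~\ref{P0.3} was open even for general finite-dimensional algebras. One cannot expect hypotheses of finitistic type to hold for free, since a counterexample to the finitistic dimension conjecture has been announced in \cite{OpenAI}.
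\end{summary}

We prove that the answer to both questions in Problem~\ref{P0.3} is always No.

\begin{theorem}
\label{T0.5}
Let $\ct$ be a weakly approximable triangulated category, and let $\cx$ be a triangulated subcategory with $\tsb\subset\cx\subset\ct^-$. Suppose $\cx$ has a bounded \tstr. Then
\be
\item
We have $\cx=\ct^b$.
\item
The given \tstr\ is equivalent to the restriction to $\ct^b$ of any \tstr\ in the preferred equivalence class.
\ee
In particular $\tsb$ has a bounded \tstr\ if and only if $\tsb=\ct^b$.
\end{theorem}

In the language of Summary~\ref{S0.2}, bounded \tstr{s} on $\tsb$ occur only at the fixed points of the involution. The concrete consequences include the following.

\begin{corollary}
\label{C0.6}
\leavevmode
\be
\item
For any ring $R$, the category $\K^b(\Proj R)$ has a bounded \tstr\ if and only if $R$ has finite left global dimension.
\item
For any noetherian scheme $X$ and any closed subset $Z\subset X$, the category $\Dqcs Z(X)^{\mathrm{sb}}$ has a bounded \tstr\ if and only if the local rings $\co_{X,z}$, with $z\in Z$, are regular and of bounded dimension.
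\item
For any Grothendieck category $\ca$, the category $\K^b(\Inj\ca)$ has a bounded \tstr\ if and only if $\ca$ has finite global dimension.
\ee
\end{corollary}

\begin{remark}
\label{R0.7}
Part (iii) is not a special case of Theorem~\ref{T0.5}, since there is no compact generator in sight. What we prove, in Theorem~\ref{T3.6}, is a statement about any \tstr\ that admits the approximations responsible for excellence in \cite{NeemanExc}. The same method rules out bounded \tstr{s} on the large singularity category $\ct^b/\tsb$, see Theorem~\ref{T4.1}.
\end{remark}

\begin{discussion}
\label{D0.8}
Let us explain what replaces the finitistic dimension. The difficulty in Theorem~\ref{T0.5} is to show that the heart of the unknown \tstr\ lies in a single $\ct^{\leq d}$. Each object of the heart lies in some $\ct^{\leq d}$, but $d$ might grow with the object.

The category $\tsb$ is a union of \emph{windows}; for a ring these are the complexes of projectives living in a fixed interval of degrees. Windows are closed under countable coproducts, and therefore every functor is bounded on each window. This much is folklore. It is the usual proof that a ring has finite global dimension if each of its modules has finite projective dimension. But it does not apply to the heart, which we do not know to lie in a window.

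The new step is Lemma~\ref{L3.3}. The approximations from the theory of excellent metrics let us cut off both ends of an object, and we show that this does not change its zeroth cohomology for the unknown \tstr. So the heart is the \emph{image} of a single window under a functor, and that is enough. Once the two \tstr{s} have been compared, we truncate an approximation of a bounded object to recover the object. The idea for this last step comes from \cite{NeemanActa,BCMPZ}.
\end{discussion}

\begin{remark}
\label{R0.9}
Countable coproducts are essential to the method, and we make no new claim about compact objects. At the end of the article we will see that the analog of Theorem~\ref{T0.5}(ii) fails for $\ct^c$, and that the condition $\cx\subset\ct^-$ cannot be dropped.
\end{remark}

\section{Excellent $t$--structures and their windows}
\label{S1}

\begin{notation}
\label{N1.1}
Subcategories are full and closed under isomorphisms. If $\ca$ and $\cb$ are subcategories of a triangulated category, then $\ca*\cb$ consists of the objects $F$ admitting a triangle $E\la F\la D$ with $E\in\ca$ and $D\in\cb$. The category $^\perp\ca$ consists of the objects with no nonzero maps to $\ca$.

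For a \tstr\ $\tst\ct$ we write $\ct^{\leq n}=\T^{-n}\ct^{\leq0}$ and $\ct^{<n}=\ct^{\leq n-1}$, and similarly for $\ct^{\geq n}$ and $\ct^{>n}$. The heart is $\ct^\heartsuit$, and
\[
\ct^-=\bigcup_{n}\ct^{\leq n},\qquad
\ct^+=\bigcup_{n}\ct^{\geq n},\qquad
\ct^b=\ct^-\cap\ct^+ .
\]
The \tstr\ is \emph{bounded} if $\ct=\ct^b$. Two \tstr{s} are \emph{equivalent} if $\ct_1^{\leq-e}\subset\ct_2^{\leq0}\subset\ct_1^{\leq e}$ for some integer $e\geq0$.

We will freely use the following facts from \cite[\S1.3]{BBD}. The category $\ct^{\leq n}$ equals $^\perp\ct^{>n}$, and so is closed under extensions, direct summands and whatever coproducts exist. The category $\ct^{\geq n}$ is closed under extensions and direct summands. Every object of $\ct^b$ is a finite extension of shifts of its cohomology objects.
\end{notation}

\begin{defin}
\label{D1.2}
Let $\ct$ be a triangulated category with countable coproducts. A \tstr\ $\tst\ct$ is called \emph{excellent} if the following hold.
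\be
\item
$\bigcap_{n\in\zz}\ct^{\leq n}=\{0\}$.
\item
There is an integer $A\geq0$ such that every $F\in\ct^{\leq0}$ admits a triangle $E\la F\la D$, with $E\in{^\perp\ct^{<-A}}$ and $D\in\ct^{<0}$.
\ee
\end{defin}

\begin{remark}
\label{R1.3}
The name comes from \cite[Proposition~8.2]{NeemanExc}. Under mild assumptions on products, the dual of that result says that the metric which the \tstr\ induces on $\big(\ct^b\big)\op$ is excellent precisely when the triangles in (ii) exist for bounded $F$. We ask for them on all of $\ct^{\leq0}$. We will only use the triangles, and not the formalism of completions.
\end{remark}

Until the end of Section~\ref{S4} we fix a triangulated category $\ct$ with countable coproducts, an excellent \tstr\ on it, and an integer $A$ as in Definition~\ref{D1.2}(ii).

\begin{defin}
\label{D1.4}
For integers $a\leq b$, the \emph{window} $\cw[a,b]$ is given by
\[
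\cw[a,b]\quad=\quad\ct^{\leq b}\cap{^\perp\ct^{<a}}.
\]
We put $\cp_i=\cw[i-A,i]$, and $\tsb=\bigcup_{m\in\nn}\cw[-m,m]$.
\end{defin}

Windows grow with the interval, and $\T^{-1}\cw[a,b]=\cw[a+1,b+1]$. Each window is closed under extensions, direct summands and countable coproducts. Hence $\tsb$ is a thick subcategory of $\ct$, contained in $\ct^-$. Reminder~\ref{R1.9} will confirm that it agrees with the category in Summary~\ref{S0.2}.

The next lemma is the operation of cutting an object at a given level.

\begin{lemma}
\label{L1.5}
Let $n\leq b$ be integers, and let $F\in\ct^{\leq b}$. There is a triangle $E\la F\la D$ with $D\in\ct^{<n}$, and with
\[
E\quad\in\quad\cp_b*\cp_{b-1}*\cdots*\cp_n\quad\subset\quad\cw[n-A,b].
\]
\end{lemma}

\begin{proof}
The inclusion holds because windows are closed under extensions. For the triangle we use descending induction on $n$.

If $n=b$, a shift of Definition~\ref{D1.2}(ii) gives a triangle with $D\in\ct^{<b}$ and $E\in{^\perp\ct^{<b-A}}$. Both $\T^{-1}D$ and $F$ lie in $\ct^{\leq b}$, and hence so does $E$. Thus $E\in\cp_b$.

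Suppose we have the triangle $E\la F\la D$ for the integer $n$. The case just treated, applied to $D\in\ct^{\leq n-1}$, gives a triangle $E'\la D\la D'$ with $E'\in\cp_{n-1}$ and $D'\in\ct^{<n-1}$. Complete the composite $F\la D\la D'$ to a triangle $E''\la F\la D'$. The octahedral axiom gives a triangle $E\la E''\la E'$, which shows that $E''\in\cp_b*\cdots*\cp_{n-1}$.
\end{proof}

\begin{corollary}
\label{C1.6}
Every object of $\cw[a,b]$ is a direct summand of an object in $\cp_b*\cp_{b-1}*\cdots*\cp_a$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{L1.5} with $n=a$. The map $F\la D$ vanishes, since $F\in{^\perp\ct^{<a}}$ and $D\in\ct^{<a}$. Therefore $F$ is a direct summand of $E$.
\end{proof}

We will also need to know that the $\cp_i$ detect lower bounds.

\begin{lemma}
\label{L1.7}
Let $F\in\ct$, and suppose $\Hom(\cp_i,F)=0$ for all $i<n$. Then $F\in\ct^{\geq n}$.
\end{lemma}

\begin{proof}
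Let $F'=F^{<n}$ be the truncation. If $i<n$ and $E\in\cp_i$, then $E\in\ct^{<n}$, and so $\Hom(E,F')\cong\Hom(E,F)=0$.

Suppose $F'\in\ct^{\leq i}$ for some $i<n$. Lemma~\ref{L1.5} gives a triangle $E\la F'\la D$ with $E\in\cp_i$ and $D\in\ct^{\leq i-1}$. The first map vanishes. Hence $F'$ is a direct summand of $D$, and $F'\in\ct^{\leq i-1}$. Starting from $i=n-1$, we find that $F'$ lies in every $\ct^{\leq i}$. By Definition~\ref{D1.2}(i) it is zero.
\end{proof}

\begin{remark}
\label{R1.8}
Any \tstr\ equivalent to an excellent one is excellent, and has the same $\tsb$. The only point to check is Definition~\ref{D1.2}(ii). Suppose $\ct^{\leq-e}\subset\ct_1^{\leq0}\subset\ct^{\leq e}$, and let $F\in\ct_1^{\leq0}$. Lemma~\ref{L1.5}, with $b=e$ and $n=-e$, gives a triangle $E\la F\la D$ with $D\in\ct^{<-e}\subset\ct_1^{<0}$, and with $E\in{^\perp\ct^{<-e-A}}\subset{^\perp\ct_1^{<-2e-A}}$.
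\end{remark}

\begin{reminder}
\label{R1.9}
Let $\ct$ have all coproducts and a compact generator $G$. Write $\ogen{a,b}$ for the smallest subcategory that contains $\T^{-i}G$ for $a\leq i\leq b$, and is closed under coproducts, direct summands and extensions. Following \cite{NeemanApprox}, the category $\ct$ is \emph{weakly approximable} if there are a \tstr\ and an integer $B>0$ such that
\be
\item
$\T^BG\in\ct^{\leq0}$ and $\Hom\big(\T^{-B}G,\ct^{\leq0}\big)=0$.
\item
Every $F\in\ct^{\leq0}$ admits a triangle $E\la F\la D$, with $E\in\ogen{-B,B}$ and $D\in\ct^{<0}$.
\ee
By \cite[Section~2]{NeemanApprox} such a \tstr\ is equivalent to the one generated by $G$. Its equivalence class is called the \emph{preferred} one.

This \tstr\ is excellent. Indeed, (i) gives $\Hom\big(\T^{-i}G,\ct^{\leq i-B}\big)=0$ for all $i$. Since $G$ generates, Definition~\ref{D1.2}(i) follows. We also obtain
\[
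\ogen{a,b}\quad\subset\quad\cw[a-B,b+B],
\]
so that (ii) yields Definition~\ref{D1.2}(ii) with $A=2B$. Conversely, if we run the proofs of Lemma~\ref{L1.5} and Corollary~\ref{C1.6} with the triangles in (ii), we find that $\cw[a,b]\subset\ogen{a-B,b+B}$. Hence our two descriptions of $\tsb$ agree, as was already observed in \cite[Example~8.4]{NeemanExc}.

Finally, for the \tstr\ generated by $G$ the categories $\ct^{\geq n}$ are closed under coproducts. It follows that $\tsb\subset\ct^b$ if and only if $G\in\ct^b$.
\end{reminder}

\section{A uniform boundedness principle}
\label{S2}

The following easy lemma is the only place where coproducts do any work. The functor in it is not assumed to be exact, nor to respect coproducts.

\begin{lemma}
\label{L2.1}
Let $\cb\subset\cd$ be subcategories of $\ct$, and assume that the coproduct of any countable family of objects of $\cb$ lies in $\cd$. Let $\cc$ be a category which is the union of an increasing sequence $\cc_1\subset\cc_2\subset\cdots$ of subcategories, each closed under retracts.

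For any functor $\Phi:\cd\la\cc$, there is an integer $d$ with $\Phi(\cb)\subset\cc_d$.
\end{lemma}

\begin{proof}
If not, choose for each $d$ an object $F_d\in\cb$ with $\Phi(F_d)\notin\cc_d$. The object $F=\coprod_dF_d$ lies in $\cd$, and $\Phi(F)$ lies in some $\cc_e$. But $F_e$ is a retract of $F$, and hence $\Phi(F_e)$ is a retract of $\Phi(F)$. This puts $\Phi(F_e)$ in $\cc_e$, a contradiction.
\end{proof}

For triangulated functors, one constant serves for all the windows.

\begin{prop}
\label{P2.2}
Let $\cy$ be a triangulated category with a bounded \tstr, and let $\Phi:\tsb\la\cy$ be a triangulated functor. There is an integer $c\geq0$ such that, for all $a\leq b$,
\[
\Phi\big(\cw[a,b]\big)\quad\subset\quad\cy^{\geq a-c}\cap\cy^{\leq b+c}.
\]
\end{prop}

\begin{proof}
Apply Lemma~\ref{L2.1} with $\cb=\cd=\cp_0$ and $\cc_d=\cy^{\geq-d}\cap\cy^{\leq d}$. We obtain an integer $c$ with $\Phi(\cp_0)\subset\cy^{\geq-c}\cap\cy^{\leq c}$. Shifting gives $\Phi(\cp_i)\subset\cy^{\geq i-c}\cap\cy^{\leq i+c}$. For $a\leq i\leq b$ this is contained in $\cy^{\geq a-c}\cap\cy^{\leq b+c}$, which is closed under extensions and direct summands. Now use Corollary~\ref{C1.6}.
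\end{proof}

\section{Bounded $t$--structures on the categories between $\tsb$ and $\ct^-$}
\label{S3}

\begin{notation}
\label{N3.1}
Until we reach Theorem~\ref{T3.6}, we fix a triangulated subcategory $\cx$ with $\tsb\subset\cx\subset\ct^-$, and a bounded \tstr\ $\tst\cu$ on $\cx$. Its heart is $\cu^\heartsuit$, and its cohomology functors are $\ch^i:\cx\la\cu^\heartsuit$. The symbols $\ct^{\leq n}$ and $\ct^{\geq n}$ continue to refer to the excellent \tstr\ on $\ct$.
\end{notation}

We start with the easy half of the comparison between the two \tstr{s}.

\begin{lemma}
\label{L3.2}
There is an integer $c\geq0$ such that, for all integers $a\leq b$ and $n$, we have
\be
\item
$\cw[a,b]\subset\cu^{\geq a-c}\cap\cu^{\leq b+c}$.
\item
$\cu^{\geq n}\subset\ct^{\geq n-c}$.
\item
$\cx\cap\ct^{\leq n}\subset\cu^{\leq n+c}$.
\ee
\end{lemma}

\begin{proof}
Part (i) is Proposition~\ref{P2.2}, applied to the inclusion $\tsb\la\cx$.

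For (ii), let $F\in\cu^{\geq n}$. If $i<n-c$, then (i) gives $\cp_i\subset\cu^{<n}$, and hence $\Hom(\cp_i,F)=0$. Lemma~\ref{L1.7} tells us that $F\in\ct^{\geq n-c}$.

For (iii), note that (ii) gives $\cu^{>n+c}\subset\ct^{>n}$. An object of $\cx\cap\ct^{\leq n}$ therefore has no nonzero maps to $\cu^{>n+c}$, and must lie in $\cu^{\leq n+c}$.
\end{proof}

Now comes the key observation. All the objects of the heart already occur as the cohomology of objects in one window.

\begin{lemma}
\label{L3.3}
Let $c$ be as in Lemma~\ref{L3.2}, and put $m=A+c+1$. For every $F\in\cx$ there is an object $F'\in\cw[-m,m]$ with $\ch^0(F)\cong\ch^0(F')$.
\end{lemma}

\begin{proof}
Since $\cx\subset\ct^-$, we may choose an integer $b\geq m+1$ with $F\in\ct^{\leq b}$. We cut twice.

First apply Lemma~\ref{L1.5} to $F$, with $n=-c-1$. This gives a triangle
\[
E\la F\la D,\qquad E\in\cw[-m,b],\qquad D\in\ct^{\leq-c-2}.
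\]
The objects $E$ and $F$ lie in $\cx$, and hence so does $D$. By Lemma~\ref{L3.2}(iii) we have $D\in\cu^{\leq-2}$. Thus $\ch^{-1}(D)=0=\ch^0(D)$, and the map $\ch^0(E)\la\ch^0(F)$ is an isomorphism.

Next apply Lemma~\ref{L1.5} to $E$, with $n=m+1$. Since $m+1-A=c+2$, this gives a triangle
\[
E'\la E\la F',\qquad E'\in\cw[c+2,b],\qquad F'\in\ct^{\leq m},
\]
which lies in $\tsb$. By Lemma~\ref{L3.2}(i) we have $E'\in\cu^{\geq2}$. Thus $\ch^0(E')=0=\ch^1(E')$, and the map $\ch^0(E)\la\ch^0(F')$ is an isomorphism.

It remains to locate $F'$. In the triangle $E\la F'\la\T E'$ the outer terms belong to $\cw[-m,b]$ and $\cw[c+1,b-1]$, and both of these are contained in $^\perp\ct^{<-m}$. Therefore $F'\in\ct^{\leq m}\cap{^\perp\ct^{<-m}}=\cw[-m,m]$.
\end{proof}

This gives the other half of the comparison.

\begin{prop}
\label{P3.4}
There is an integer $d\geq0$ such that $\cu^{\leq n}\subset\ct^{\leq n+d}$ for all $n\in\zz$. If $\cx=\tsb$, then $d$ may be chosen so that we also have $\cu^\heartsuit\subset\cw[-d,d]$.
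\end{prop}

\begin{proof}
Let $m$ be as in Lemma~\ref{L3.3}, and let $\Phi$ be the composite
\[
\cw[-m,m]\stackrel{\ch^0}\la\cu^\heartsuit\quad\subset\quad\ct^-=\bigcup_{d\in\nn}\ct^{\leq d}.
\]
By Lemma~\ref{L2.1}, with $\cb=\cd=\cw[-m,m]$, the functor $\Phi$ takes its values in a single $\ct^{\leq d}$. Any $H\in\cu^\heartsuit$ is isomorphic to $\ch^0(H)$, and so by Lemma~\ref{L3.3} it is isomorphic to a value of $\Phi$. Hence $\cu^\heartsuit\subset\ct^{\leq d}$.

The \tstr\ $\tst\cu$ is bounded, so each object of $\cu^{\leq n}$ is a finite extension of objects $\T^{-i}H$ with $H\in\cu^\heartsuit$ and $i\leq n$. These all lie in $\ct^{\leq n+d}$, which proves the first assertion.

If $\cx=\tsb$, then $\Phi$ takes its values in $\tsb=\bigcup_d\cw[-d,d]$. The same argument, applied to this union, gives $\cu^\heartsuit\subset\cw[-d,d]$ for some $d$.
\end{proof}

Finally we identify $\cx$. The idea is to approach a bounded object from the left by an object of $\tsb$, and then to approach the latter from the right by a truncation.

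\begin{prop}
\label{P3.5}
We have $\cx=\ct^b$.
\end{prop}

\begin{proof}
Every object of $\cx$ lies in some $\cu^{\geq n}$, and hence in $\ct^+$ by Lemma~\ref{L3.2}(ii). As $\cx\subset\ct^-$ by assumption, we have $\cx\subset\ct^b$.

Conversely let $F\in\ct^b$. After shifting we may assume that $F\in\ct^{\geq0}$. Let $c$ and $d$ be as in Lemma~\ref{L3.2} and Proposition~\ref{P3.4}. Lemma~\ref{L1.5} gives a triangle
\[
\T^{-1}D\la E\stackrel q\la F\la D,
\]
with $E\in\tsb$ and $D\in\ct^{<-c-d-1}$. Since $E$ belongs to $\cx$, we may truncate it with respect to $\tst\cu$. We obtain a triangle
\[
C'\la E\stackrel p\la C\la\T C'
\]
in $\cx$, with
\[
C'\in\cu^{<-d}\subset\ct^{<0}\qquad\text{and}\qquad C\in\cu^{\geq-d}\subset\ct^{\geq-c-d}.
\]
We will show that $F\cong C$.

Because $\Hom(C',F)=0$, there is a map $u:C\la F$ with $q=up$. Because $\T^{-1}D$ lies in $\ct^{<-c-d}$ we have $\Hom(\T^{-1}D,C)=0$, and so there is a map $v:F\la C$ with $p=vq$.

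Now $(uv-1)q=0$, and therefore $uv-1$ factors through a map $D\la F$. Such a map vanishes, since $D\in\ct^{<0}$ and $F\in\ct^{\geq0}$. Likewise $(vu-1)p=0$, and therefore $vu-1$ factors through a map $\T C'\la C$. This also vanishes, since $\T C'\in\cu^{<-d}$ and $C\in\cu^{\geq-d}$. Thus $u$ and $v$ are inverse isomorphisms, and $F\in\cx$.
\end{proof}

We collect what has been proved in a statement that can be read on its own.

\begin{theorem}
\label{T3.6}
Let $\ct$ be a triangulated category with countable coproducts and an excellent \tstr. Let $\cx$ be a triangulated subcategory with $\tsb\subset\cx\subset\ct^-$, and let $\tst\cu$ be a bounded \tstr\ on $\cx$. Then $\cx=\ct^b$, and $\tst\cu$ is equivalent to the restriction of $\tst\ct$.
\end{theorem}

\begin{proof}
The equality is Proposition~\ref{P3.5}. Lemma~\ref{L3.2}(iii) and Proposition~\ref{P3.4} give
\[
\ct^b\cap\ct^{\leq-c}\quad\subset\quad\cu^{\leq0}\quad\subset\quad\ct^b\cap\ct^{\leq d},
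\]
which is the equivalence.
\end{proof}

By Reminder~\ref{R1.9} and Remark~\ref{R1.8}, Theorem~\ref{T0.5} is a special case. For the examples it is convenient to restate the equality $\tsb=\ct^b$ in terms of the heart.

\begin{corollary}
\label{C3.7}
Let $\ct$ be a triangulated category with countable coproducts and an excellent \tstr. The following are equivalent.
\be
\item
The category $\tsb$ has a bounded \tstr.
\item
We have $\tsb=\ct^b$.
\item
We have $\tsb\subset\ct^b$, and there is an integer $d\geq0$ such that $\Hom(M,\T^nM')=0$ for all $M,M'\in\ct^\heartsuit$ and all $n>d$.
\ee
\end{corollary}

\begin{proof}
Theorem~\ref{T3.6} shows that (i) implies (ii), and the converse is clear.

Assume (ii). Apply Proposition~\ref{P3.4} to $\cx=\tsb$, with the \tstr\ restricted from $\ct$. It gives $\ct^\heartsuit\subset\cw[-d,d]\subset{^\perp\ct^{<-d}}$ for some $d$, and (iii) follows.

Assume (iii), and let $M\in\ct^\heartsuit$. Lemma~\ref{L1.5} gives a triangle $E\la M\la D$ with $E\in\tsb$ and $D\in\ct^{<-d}$. Both $E$ and $M$ are bounded, and hence so is $D$. Thus $D$ is a finite extension of objects $\T^nM'$ with $M'\in\ct^\heartsuit$ and $n>d$, and the map $M\la D$ vanishes. This makes $M$ a direct summand of $E$. The thick subcategory $\tsb$ therefore contains $\ct^\heartsuit$, and hence all of $\ct^b$.
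\end{proof}

\section{The quotients of $\ct^b$}
\label{S4}

When $\tsb\subset\ct^b$ we may form the quotient $\ct^b/\tsb$, the large analog of a singularity category. For the non-existence of bounded \tstr{s} on ordinary singularity categories, the reader is referred to Kostas \cite{Kostas}. In the large setting there is a strong statement with a short proof.

\begin{theorem}
\label{T4.1}
Let $\ct$ be a triangulated category with countable coproducts and an excellent \tstr. Assume that $\tsb\subset\ct^b$, and that any countable coproduct of objects of $\ct^{\geq0}$ lies in $\ct^+$.

Let $\cy$ be a triangulated category with a bounded \tstr. If a triangulated functor $\Phi:\ct^b\la\cy$ annihilates $\tsb$, then $\Phi=0$.
\end{theorem}

\begin{proof}
Proposition~\ref{P2.2}, applied to the inclusion $\tsb\la\ct^b$, gives an integer $c\geq0$ with $\cw[a,b]\subset\ct^{\geq a-c}$ for all $a\leq b$. Put
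\[
\cb\quad=\quad\ct^{\geq-A-c-1}\cap\ct^{\leq0}.
\]
Countable coproducts of objects of $\cb$ lie in $\ct^b$. By Lemma~\ref{L2.1} there is an integer $e$ with $\Phi(\cb)\subset\cy^{\leq e}$.

Let $M\in\ct^\heartsuit$ and let $n\geq0$. Lemma~\ref{L1.5} gives a triangle $E\la M\la D$, with $D\in\ct^{<-n}$ and with $E\in\cw[-n-A,0]\subset\ct^{\geq-n-A-c}$. The triangle $M\la D\la\T E$ shows that $D\in\ct^{\geq-n-A-c-1}$, and hence $\T^{-n}D\in\cb$. Since $\Phi(E)=0$, we deduce that
\[
\Phi(M)\quad\cong\quad\Phi(D)\quad\in\quad\cy^{\leq e-n}.
\]
This holds for every $n$, and the \tstr\ on $\cy$ is bounded. Therefore $\Phi(M)=0$. As $\ct^b$ is generated by $\ct^\heartsuit$, the functor $\Phi$ vanishes.
\end{proof}

\begin{corollary}
\label{C4.2}
Let $\ct$ be weakly approximable, with a compact generator lying in $\ct^b$. Let $\cx$ be a thick subcategory with $\tsb\subset\cx\subsetneq\ct^b$. Then neither $\cx$ nor $\ct^b/\cx$ has a bounded \tstr.
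\end{corollary}

\begin{proof}
For $\cx$ this is Theorem~\ref{T3.6}. The hypotheses of Theorem~\ref{T4.1} hold by the last paragraph of Reminder~\ref{R1.9}. The quotient functor $\ct^b\la\ct^b/\cx$ is nonzero and annihilates $\tsb$, so its target cannot have a bounded \tstr.
\end{proof}

\section{The examples, and the limits of the theorem}
\label{S5}

The first three examples prove the three parts of Corollary~\ref{C0.6}.

\begin{example}
\label{E5.1}
Let $R$ be any ring, and let $\ct=\D(\Mod R)$. The standard \tstr\ is excellent, with $A=0$: given $F\in\ct^{\leq0}$, take for $E\la F$ a map from a free module which is surjective on $H^0$. The category $\tsb$ consists of the complexes in $\ct^-$ of finite projective dimension, that is $\tsb=\K^b(\Proj R)$. It is contained in $\ct^b$, and the remaining condition in Corollary~\ref{C3.7}(iii) says that $R$ has finite left global dimension. This proves Corollary~\ref{C0.6}(i).

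The intermediate categories give more. For instance let $\cx\subset\ct^b$ consist of the complexes of finite flat dimension. By Theorem~\ref{T3.6}, it has a bounded \tstr\ exactly when every module has finite flat dimension. Taking direct sums, we see that this happens exactly when $R$ has finite weak global dimension.
\end{example}

\begin{example}
\label{E5.2}
Let $X$ be a quasicompact, quasiseparated scheme, and let $Z\subset X$ be a closed subset with quasicompact complement. By \cite[Theorem~3.2]{NeemanActa} the category $\ct=\Dqcs Z(X)$ is weakly approximable, its compact objects are the perfect complexes supported on $Z$, and the standard \tstr\ is in the preferred equivalence class. Perfect complexes are bounded, and hence $\tsb\subset\ct^b$. By Corollary~\ref{C3.7}, the category $\tsb$ has a bounded \tstr\ if and only if there is an integer $d\geq0$ such that
\be
\item
$\Ext^n_X(M,M')=0$ for all $n>d$, and all quasicoherent sheaves $M,M'$ supported on $Z$.
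\ee
If $X$ is noetherian, we assert that this is equivalent to
\be
\setcounter{enumi}{1}
\item
For every $z\in Z$, the local ring $\co_{X,z}$ is regular of dimension $\leq d$.
\ee
This will prove Corollary~\ref{C0.6}(ii).
\end{example}

\begin{proof}
Assume (i). Let $z\in Z$, put $R=\co_{X,z}$, let $k$ be its residue field, and let $j:\Spec R\la X$ be the natural flat map. The morphism $\Spec k\la X$ is affine, so $M=\mathbf{R}j_*k$ is a quasicoherent sheaf. It is supported on $Z$, and $j^*M=k$. Adjunction gives
\[
\Ext^n_X(M,M)\quad\cong\quad\Ext^n_R(k,k).
\]
The right-hand side therefore vanishes for $n>d$. By the theorem of Auslander, Buchsbaum and Serre, the ring $R$ is regular of dimension $\leq d$.

Assume (ii). We use two facts from \cite[Chapter~II, \S7]{Hartshorne}, valid on any noetherian scheme. Every quasicoherent sheaf embeds in a quasicoherent sheaf which is injective as an $\co_X$--module. And a quasicoherent sheaf is injective as an $\co_X$--module if and only if all its stalks are injective.

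Let $M'$ be a quasicoherent sheaf supported on $Z$. The first fact gives an exact sequence of quasicoherent sheaves
\[
0\la M'\la I^0\la\cdots\la I^{d-1}\la J\la0,
\]
with the $I^i$ injective. Every stalk of $M'$ has injective dimension $\leq d$: on $Z$ this is by (ii), and away from $Z$ the stalk is zero. Hence the stalks of $J$ are injective, and so $J$ is injective. Thus $M'$ has injective dimension $\leq d$, which proves (i).
\end{proof}

\begin{example}
\label{E5.3}
Let $\ca$ be a Grothendieck category. The category $\D(\ca)$ has products, and so $\ct=\D(\ca)\op$ has coproducts. Give $\ct$ the \tstr\ with $\ct^{\leq0}=\big(\D(\ca)^{\geq0}\big)\op$.

This \tstr\ is excellent, with $A=0$. Definition~\ref{D1.2}(i) is clear. For (ii), recall that $\Hom(Y,I)=\Hom\big(H^0(Y),I\big)$ whenever $I\in\ca$ is injective. Given $F\in\D(\ca)^{\geq0}$, an embedding of $H^0(F)$ into an injective object $I$ therefore extends to a triangle $D\la F\la I$. We have $D\in\D(\ca)^{>0}$ and $\Hom\big(\D(\ca)^{>0},I\big)=0$, as required.

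The category $\tsb$ is the opposite of the category of complexes in $\D^+(\ca)$ of finite injective dimension, that is $\tsb=\K^b(\Inj\ca)\op$. A triangulated category has a bounded \tstr\ if and only if its opposite does. Hence Corollary~\ref{C3.7} proves Corollary~\ref{C0.6}(iii). Theorem~\ref{T3.6} adds that $\D^b(\ca)$ is the only triangulated subcategory between $\K^b(\Inj\ca)$ and $\D^+(\ca)$ with a bounded \tstr.
\end{example}

We end with the two limitations announced in Remark~\ref{R0.9}. Both can be seen on one ring. Let $R$ be Nagata's noetherian domain of infinite Krull dimension, all of whose local rings are regular; see \cite[Appendix, Example~1]{Nagata}. Put $\ct=\D(\Mod R)$. Every finitely generated $R$--module has finite projective dimension, but the global dimension is infinite. By Example~\ref{E5.1}, the category $\tsb$ has no bounded \tstr.

\begin{caution}
\label{C5.4}
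The category $\ct^c$ of perfect complexes has two bounded \tstr{s} which are not equivalent. One is the standard one, and the other is obtained from it through the duality $\mathbf{R}\Hom_R(-,R)$. For each maximal ideal $\fm$, the heart of the second contains
\[
\mathbf{R}\Hom_R(R/\fm,R)\quad\cong\quad\T^{-\hgt\fm}R/\fm.
\]
The heights are unbounded, and so this heart is not contained in any $\ct^{\leq d}$. Thus Proposition~\ref{P3.4} has no unconditional analog for compact objects.
\end{caution}

\begin{caution}
\label{C5.5}
The hypothesis $\cx\subset\ct^-$ in Theorem~\ref{T3.6} is necessary. For each prime $\fp$ of $R$ put $C_\fp=\T^{-\hgt\fp}R/\fp$, which is a compact object of $\ct$. By \cite{AJS} there is a \tstr\ $\tst\cu$ on $\ct$ in which every $C_\fp$ lies in $\cu^{\leq0}$, and
\[
\cu^{\geq0}\quad=\quad\big\{Y\in\ct\ \big|\ \Hom(\T^jC_\fp,Y)=0\text{ for all }\fp\text{ and all }j>0\big\}.
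\]
Its heart is closed under coproducts, since the $C_\fp$ are compact.

The heart contains $R=C_{(0)}$, because $\Ext^i(R/\fp,R)=0$ for $i<\hgt\fp$. It also contains $C_\fm$ for every maximal ideal $\fm$. Indeed the group
\[
\Hom(\T^jC_\fp,C_\fm)\quad=\quad\Ext^{\hgt\fp-\hgt\fm-j}(R/\fp,R/\fm)
\]
is zero if $\fp\not\subset\fm$, and for $\fp\subset\fm$ and $j>0$ the exponent is negative.

Let $\cx$ consist of the objects which are bounded for $\tst\cu$. It has a bounded \tstr. It contains all projective modules, and hence contains $\tsb$. But it also contains $\coprod_\fm C_\fm$, which does not lie in $\ct^-$.
\end{caution}

\end{document}
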